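# Convergence to equilibrium for fractional stochastic equations without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Caputo equations of order $\alpha\le1$ driven by additive fractional noise, with a drift that is dissipative only at large distances. For $\alpha=1$ we prove exponential convergence in total variation under the hypotheses for which Hairer proved a rate slower than $t^{-1/8}$. This answers a question of X.-M. Li and Sieber. For $\alpha<1$ we prove convergence at rate $t^{-\alpha}$, and show that this exponent is optimal for every drift considered. Under the fluctuation–dissipation relation the limit is the Gibbs measure, which settles a problem of L. Li, Liu and Lu.

## 1. Introduction

Let $B$ be a two-sided $d$-dimensional fractional Brownian motion with Hurst index $H\in(0,1)$, and let $\sigma$ be an invertible matrix. For $1-H<\alpha\le1$ put $K(t)=t^{\alpha-1}/\Gamma(\alpha)$ and consider
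$$
X_t=x+\int_0^tK(t-s)\,b(X_s)\,ds+G_t,\qquad G_t=\int_0^tK(t-s)\,\sigma\,dB_s. \tag{1}
$$
The condition $\alpha>1-H$ is the one under which $G_t$ has finite variance.

Throughout, $b$ is locally Lipschitz, $|b(y)|\le C(1+|y|)^N$ for some $N\ge1$, and there are $\lambda,\kappa,C_0>0$ with
$$
\langle b(y)-b(y'),y-y'\rangle\le\min\{\lambda|y-y'|^2,\ C_0-\kappa|y-y'|^2\}. \tag{2}
$$
This is Hairer's stability condition [9]. No constant is assumed small. For example, $b=-\nabla V$ with $V(y)=|y|^4-a|y|^2$ is allowed for every $a$.

### Previous results

For $\alpha=1$, equation (1) is $dX=b(X)\,dt+\sigma\,dB$.

- Hairer [9] proved convergence in total variation at rate $t^{-\gamma}$, for $\gamma<1/8$ if $H\ge1/4$ and $\gamma<H(1-2H)$ otherwise. For $H>1/2$ he assumed that $b$ is globally Lipschitz. Rates of the same order are known for multiplicative noise [4, 6].
- Panloup and Richard [16] obtained stretched exponential rates for drifts that are nowhere expanding.
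- Li and Sieber [14] obtained exponential rates for Lipschitz drifts that contract outside a ball, provided $\lambda$ is small enough. This restriction persists in recent work [15]. They asked whether exponential convergence fails beyond some finite value of $\lambda$.

For $\alpha<1$, equation (1) was proposed by Li, Liu and Lu [13] as the overdamped generalized Langevin equation with power-law memory. They proved convergence for linear $b$, with Gibbs limit when $\alpha=2-2H$, and left the nonlinear case open. Li and Liu [12] proved Wasserstein convergence to a unique limit for strongly convex potentials. For double wells I know only of numerical evidence [5]. The ergodic theorems in [10] and [11] concern, respectively, other kernels and the equation with inertia.

### Results

For $\alpha<1$ let
$$
L(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad \nu=-L'>0 .
$$
Thus $L$ is the resolvent of the first kind of $K$, that is, $K*L=1$.

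A *history* is a continuous random function $\eta$ on $(-\infty,0]$ that is conditionally independent of $B$ given $(B_s)_{s\le0}$ and satisfies
$$
[\eta]:=\sup_{r\le0}\ \mathbb E\sup_{[r-1,r]}|\eta|<\infty .
$$
The solution $X^\eta$ is defined by replacing $x$ in (1) with $\eta_0$ if $\alpha=1$. If $\alpha<1$, we replace $x$ with $(K*m_\eta)(t)$, where
$$
m_\eta(t)=\int_{-\infty}^0\nu(t-r)\,\eta_r\,dr .
$$
The constant history $\eta\equiv x$ gives (1). For $\alpha=1$, histories include Hairer's generalized initial conditions with a first moment. We write $\|P-Q\|=\sup_E|P(E)-Q(E)|$.

**Theorem 1.** *Let $\alpha=1$. There are a stationary law $\Pi$ on $C([0,\infty);\mathbb R^d)$ and constants $c,C>0$ such that, for every history and every $t\ge0$,*
$$
\big\|\mathrm{Law}(X^\eta_{t+\cdot})-\Pi\big\|\le C(1+\mathbb E|\eta_0|)\times
\begin{cases}
e^{-ct}&\text{if $H\le\frac12$ or $b$ is globally Lipschitz,}\\
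e^{-ct^{2-2H}}&\text{otherwise.}
\end{cases}
$$

The first line covers every equation in [9]. It also shows that there is no transition to subexponential rates in the setting of [14]. I do not claim that the second line is optimal.

**Theorem 2.** *Let $1-H<\alpha<1$. There is a stationary law $\Pi$ on $C([0,\infty);\mathbb R^d)$ such that, for every $\ell>0$, every history and every $t\ge1$,*
$$
\big\|\mathrm{Law}\big((X^\eta_{t+s})_{0\le s\le\ell}\big)-\Pi|_{[0,\ell]}\big\|\le C_\ell\,(1+[\eta])\,t^{-\alpha}.
$$
*The exponent is optimal for every $b$. If $\pi$ is the one-time marginal of $\Pi$ and $x$ is not the mean of $\pi$, then $\|\mathrm{Law}(X^x_t)-\pi\|$ is not $O(t^{-\alpha'})$ for any $\alpha'>\alpha$.*

**Theorem 3.** *Let $H>1/2$ and $b=-\nabla V$. Assume the fluctuation–dissipation relation*
$$
\alpha=2-2H,\qquad \sigma=\big(H(2H-1)\Gamma(1-\alpha)\big)^{-1/2}\,\mathrm{Id}.
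$$
*Then $\pi(dy)\propto e^{-V(y)}dy$.*

### Method

The starting point is the idea behind Bondi and Pulido's Feller test for Volterra equations [2]. Inverting $K$ by its resolvent of the first kind turns the memory into a linear term, which modifies the drift, plus a positively weighted integral of the past. A bound on the past then lets one replace the memory by a shift of the drift.

We apply this idea to the *difference* of two solutions. It bounds that difference deterministically (Lemma 5). It also shows that cancelling the memory beyond a short lag leaves a strongly contracting modified drift. Shrinking the lag to zero then merges the two solutions exactly (Lemma 9).

These estimates are uniform in any forcing common to both solutions. We may therefore split off a small part of the noise that is independent between time windows, and condition on the rest. This avoids the waiting periods that limit the rate in [9]. For $\alpha=1$ there is no memory in the drift, and the splitting gives an exponential rate.

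Splitting a Gaussian process by domination of covariances is classical. The symmetrized coupling in Lemma 10 follows [9]. Couplings over blocks of varying length are used for chains with long memory in [7].

## 2. The sign of the memory

With $A=\max(C_0,\lambda+\kappa)$, condition (2) gives
$$
\big\langle b(y+u)-b(y),u/|u|\big\rangle\le\min\{\lambda|u|,\ A-\kappa|u|\},\qquad u\ne0. \tag{3}
$$

Let $\alpha<1$ until Lemma 6. Write $K*_af(t)=\int_a^tK(t-s)f(s)\,ds$, and omit $a$ when $a=0$. Call $f$ on $(a,T]$ *regular* if it is left-continuous and $|f(t)|\le CL(t-a)$. Then $u=K*_af$ is bounded and continuous on $(a,T]$. We extend $u$ by zero to $(-\infty,a]$.

The following identities are standard; compare [1, Lemma 2.6] and [18, §6].

**Lemma 4.** (a) *Let $u$ be bounded and measurable, $a<a'<t$, and $m(t)=\int_a^{a'}\nu(t-r)u_r\,dr$. Then*
$$
L*_{a'}u(t)=L*_au(t)-L*_au(a')+\int_{a'}^tm .
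$$
*In particular, if $u=K*_af$ with $f$ regular, then $u=K*_{a'}(f+m)$ on $(a',T]$.*

(b) *If $u=K*_af$ with $f$ regular, then for every $t\in(a,T]$,*
$$
f(t)=\lim_{\delta\downarrow0}\int_\delta^\infty(u_t-u_{t-s})\,\nu(s)\,ds. \tag{4}
$$

*Proof.* (a) We have $\int_{a'}^tm=\int_a^{a'}(L(a'-r)-L(t-r))u_r\,dr$, which gives the identity. If $u=K*_af$, the identity reads $L*_{a'}u=\int_{a'}^\cdot(f+m)$. Convolve with $K$ and differentiate.

(b) The integral in (4) equals $j_\delta*_af(t)$, where
$$
j_\delta(s)=L(\delta)K(s)-\mathbf 1_{s>\delta}\int_\delta^s\nu(r)K(s-r)\,dr=\frac{s^\alpha-(s-\delta)_+^\alpha}{\Gamma(\alpha)\Gamma(1-\alpha)\,\delta^\alpha s}\ge0 .
$$
The total mass of $j_\delta$ is $\lim_{s\to\infty}(\min(L,L(\delta))*K)(s)=1$. Moreover $j_\delta(s)=\delta^{-1}j_1(s/\delta)$, and $j_\delta\to0$ uniformly away from $0$. Left-continuity of $f$ gives (4). ∎

Suppose that $|u|\le w$ on $(-\infty,t]$ and $|u_t|=w_t>0$. With $e=u_t/|u_t|$ we have $\langle e,u_t-u_r\rangle\ge w_t-w_r$ for $r<t$. Since $\nu>0$,
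$$
\langle e,f(t)\rangle\ge\limsup_{\delta\downarrow0}\int_\delta^\infty(w_t-w_{t-s})\,\nu(s)\,ds. \tag{5}
$$
All barriers $w$ below are taken to be zero on $(-\infty,a]$. Put
$$
M=1+A/\kappa .
$$

**Lemma 5.** *Let $u=K*_a(\beta+m+h)$, with all three terms regular and $\beta$ bounded. Suppose that $\langle\beta_t,u_t/|u_t|\rangle\le A-\kappa|u_t|$ whenever $u_t\neq0$.*

(a) *If $|m(t)|\le M'L(t-a)$ and $|h|\le S$, then $|u|\le\max\{M',(A+S)/\kappa\}$.*

(b) *If $|m(t)|\le ML(t-a)$ and $|h(a+s)|\le S(1+s)^{-\alpha}$, then $|u_t|\le M$ for $t\ge a+\tau_0$. Here $\tau_0$ depends only on $S,\kappa,\alpha$.*

*Proof.* (a) Take a constant $w>\max\{M',(A+S)/\kappa\}$. Since $K*L=1$, we have $\limsup_{t\downarrow a}|u_t|\le M'$. At a first time with $|u_t|=w$, (5) would give
$$
wL(t-a)\le A-\kappa w+M'L(t-a)+S,
$$
which is false.

(b) Let $\phi$ equal $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$, and be linear in between. Put $S'=1+S/\kappa$ and $w_t=M+S'\phi((t-a)/\tau_0)$. Then $|u|<w$ just after $a$. At a first time with $|u_t|=w_t$, the right side of (5) is at least
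$$
ML(t-a)-S'\int_0^\infty\min(1,2s/\tau_0)\,\nu(s)\,ds=ML(t-a)-CS'\tau_0^{-\alpha}.
$$
The left side is at most
$$
A-\kappa w_t+ML(t-a)+|h(t)|\le ML(t-a)-\kappa+S(\tau_0/2)^{-\alpha}.
$$
For large $\tau_0$ this is a contradiction. ∎

For $g$ bounded and continuous on $(a,T]$, the equation $X=g+K*_ab(X)$ has a unique bounded solution, which depends continuously on $g$. Indeed, Picard iteration and Gronwall's lemma apply locally. Lemma 5(a), with $u=X-g$, $\beta=b(X)-b(g)$ and $h=b(g)$, excludes blow-up. For $\alpha=1$ the same conclusion follows directly from (3).

**Lemma 6.** *Let $1-H<\alpha\le1$. Then $G$ has a continuous version, and $\sup_{t\ge0}\mathbb E\sup_{[t,t+1]}|X^x|^p<\infty$ for all $x$ and $p\ge1$.*

*Proof.* Let $K_\kappa$ solve $K_\kappa=K-\kappa K*K_\kappa$. It is positive, decreasing and integrable [8, Chapter 5], and $K_\kappa\le K$. By the second mean value theorem, for every interval $I\subset\mathbb R_+$,
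$$
\Big|\int_IK_\kappa(s)e^{i\omega s}ds\Big|\le C\min(1,|I|,|\omega|^{-1})^\alpha .
$$
Set $Y_t=\int_0^tK_\kappa(t-s)\,\sigma\,dB_s$. For deterministic integrands we have the isometry [17]
$$
\mathrm{Var}\int f\cdot dB=c_H\int|\hat f(\omega)|^2|\omega|^{1-2H}d\omega. \tag{6}
$$
For $\delta\le1$, the integrand of $Y_{t+\delta}-Y_t$ has Fourier transform bounded by $C\min(\delta,|\omega|^{-1})^\alpha$. Hence
$$
\mathbb E|Y_t|^2\le C,\qquad \mathbb E|Y_{t+\delta}-Y_t|^2\le C\delta^{2(\alpha+H-1)}.
$$
By Kolmogorov's criterion, $Y$ is continuous and its suprema over unit intervals are bounded in every $L^p$. So $G=Y+\kappa K*Y$ is continuous.

Now $u=X^x-Y$ equals $x+K*(b(X^x)+\kappa Y)$. With $F=A+|b(Y)|+\kappa|Y|$, we claim that
$$
|X^x_t-Y_t|\le w_t:=|x|+1+K_\kappa*F(t). \tag{7}
$$
For $\alpha=1$ this follows from (3) and Gronwall's lemma. For $\alpha<1$ we have
$$
u=K*\big(xL+b(X^x)+\kappa Y\big),\qquad w=K*\big((|x|+1)L+F-\kappa K_\kappa*F\big).
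$$
At a first time with $|u|=w$, (3)–(5) would give
$$
|x|L+F-\kappa w\ge(|x|+1)L+F-\kappa K_\kappa*F,
$$
which is false. This proves (7). To finish, split the convolution in (7) into unit intervals and apply Minkowski's inequality. ∎

**A reduction.** It suffices to prove the upper bounds of Theorems 1 and 2 with $\Pi$ replaced by $\mathrm{Law}(X^0_{t+\cdot})$, where $X^0$ is the solution started at $0$.

To see this, extend $X^0$ by zero to negative times. For $s\ge0$, the process $X^0_{s+\cdot}$ is the solution with noise $B_{s+\cdot}-B_s$ and history $(X^0_{s+r})_{r\le0}$. For $\alpha<1$ this follows from Lemma 4(a) and the equivalent form of (1),
$$
L*(X^x-x)(t)=\int_0^tb(X^x_s)\,ds+\sigma B_t. \tag{8}
$$
By Lemma 6 these histories have $[\eta]\le C$ uniformly in $s$. So the laws of $X^0_{t+\cdot}$ are Cauchy at the stated rate, and their limit $\Pi$ is shift invariant.

## 3. Splitting the noise

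Put $\|h\|_*^2=\int|\hat h(\omega)|^2|\omega|^{2H-1}d\omega$.

**Lemma 7.** *There is $c_*=c_*(H,\sigma)>0$ with the following property. Let $\xi$ be a centred Gaussian process with bounded, piecewise continuous paths, vanishing outside a bounded subset of $(0,\infty)$. Suppose that $\|h\|_*\le c_*$ on the unit ball of its Cameron–Martin space. Then, for any history, $(\eta,B)$ can be realized so that*
$$
\sigma B_t=R_t+\int_0^t\xi_s\,ds,\qquad \xi\text{ independent of }(\eta,R).
$$

*Proof.* Let $f$ be a step function. Taking the supremum over the Cameron–Martin unit ball and using Plancherel's identity,
$$
\mathrm{Var}\int f\cdot\xi\,ds=\sup_h\Big(\int f\cdot h\Big)^2\le Cc_*^2\int|\hat f|^2|\omega|^{1-2H}d\omega .
$$
For small $c_*$ this is at most $\mathrm{Var}\int f\cdot\sigma\,dB$, by (6). So the covariance of $\sigma B$ minus that of $\int_0^\cdot\xi$ is again a covariance.

Let $R$ be a centred Gaussian process with this covariance, independent of $\xi$. It has a continuous version by Kolmogorov's criterion. Define $B$ by the stated formula. Since $\sigma B=R$ on $(-\infty,0]$, we can draw $\eta$ from its conditional law given $(B_s)_{s\le0}$ using only $R$ and fresh randomness. ∎

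In this realization $G=G^R+K*\xi$, where $G^R$ is continuous and determined by $R$. Indeed $L*G^R=R$ if $\alpha<1$, and $G^R=R$ if $\alpha=1$.

## 4. The upper bound in Theorem 2

### 4.1 Windows and their noise

Fix $\theta\in(1-H,\alpha)$ and a target time $t$. Let $\rho\in(1,2]$ and $\tau\ge4$. These two parameters are chosen in §4.3, and **no constant depends on them until then**. Put
$$
\ell_k=\tau\rho^k,\qquad T=a_{-1}=t+\tau,\qquad a_k=a_{k-1}-\ell_k,\qquad J_k=(a_k,a_{k-1}].
$$
We use the windows $J_n,\dots,J_0$, for some $n$ with $a_n>0$. They shrink as time advances, and the last one is $J_0=(t,t+\tau]$.

With independent $d$-dimensional Brownian motions $W^k$, define $\xi_k$ on $J_k$ by
$$
\xi_k(a_k+s)=\varepsilon(1+s)^{-\theta-1/2}\,W^k_{1+s},
$$
and put $\xi_k=0$ elsewhere. Its Cameron–Martin norm is $\varepsilon^{-1}\|h\|_k$, where
$$
\|h\|_k^2=|v(0)|^2+\int_0^{\ell_k}|v'|^2,\qquad v(s)=(1+s)^{\theta+1/2}h(a_k+s).
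$$
We need three elementary estimates. The first is Cauchy–Schwarz, and the second uses $\theta<\alpha$:
$$
|h(a_k+s)|\le\|h\|_k(1+s)^{-\theta}; \tag{9}
$$
$$
|h(a_k+s)|+(1+s)|h'(a_k+s)|\le S(1+s)^{-\alpha}\ \text{ for all }s\quad\Longrightarrow\quad\|h\|_k\le CS; \tag{10}
$$
$$
|h|+\ell_k|h'|\le\delta\quad\Longrightarrow\quad\|h\|_k\le C\delta\,\ell_k^\theta. \tag{11}
$$

**Lemma 8.** *There is $\varepsilon\in(0,1]$, independent of $\rho,\tau,n,t$, such that Lemma 7 applies to $\xi=\sum_{k=0}^n\xi_k$ whenever*
$$
\sum_{k\ge0}\ell_k^{-2(\theta+H-1)}\le1. \tag{12}
$$

*Proof.* Let $h=\sum h_k$ with $h_k$ supported in $J_k$, and put $c_k=\|h_k\|_k$. We must show that $\|h\|_*^2\le C\sum c_k^2$.

By (9) and Cauchy–Schwarz, the restriction of $h_k(a_k+s)$ to $\{2^i\le1+s<2^{i+1}\}$ has supremum and total variation at most $Cc_k2^{-i\theta}$. Its Fourier transform is thus bounded by $Cc_k2^{-i\theta}\min(2^i,|\omega|^{-1})$. Hence its $\|\cdot\|_*$-norm is at most $Cc_k2^{-i(\theta+H-1)}$. Summing over $i$ gives $\|h_k\|_*\le Cc_k$. This handles the terms $\langle h_j,h_k\rangle_*$ with $|j-k|\le1$.

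Away from the origin, the Fourier transform of $|\omega|^{2H-1}$ is a multiple of $|s|^{-2H}$. For $k\ge j+2$, the distance between $J_j$ and $J_k$ is at least $\ell_{k-1}\ge\frac12(\ell_j\ell_k)^{1/2}$. Also $\|h_k\|_{L^1}\le Cc_k\ell_k^{1-\theta}$ by (9). Therefore
$$
|\langle h_j,h_k\rangle_*|\le Cc_jc_k(\ell_j\ell_k)^{-(\theta+H-1)}.
$$
Sum over $j,k$, using Cauchy–Schwarz and (12). ∎

Fix this $\varepsilon$.

### 4.2 Coupling in one window

Let $\mathcal M_k$ be the set of $C^1$ functions on $(a_k,T]$ with
$$
|m|\le ML(\cdot-a_k),\qquad |m'|\le M\nu(\cdot-a_k).
$$
It contains $\int_{-\infty}^{a_k}\nu(\cdot-r)u_r\,dr$ whenever $|u|\le M$.

**Lemma 9 (exact control).** *There is a constant $S$ with the following property. Let $m\in\mathcal M_k$, and let $X$ be bounded and continuous on $J_k$. Then there is a $C^1$ function $h$ on $J_k$ such that the solution of*
$$
D=K*_{a_k}\big(b(X+D)-b(X)+m+h\big)
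$$
*vanishes on $J_k\cap(a_k+3,\infty)$. The function $h$ vanishes near $a_k$, satisfies the hypothesis of (10), and depends measurably and non-anticipatively on $X$.*

*Proof.* Translate so that $a_k=0$. In this proof $t$ denotes a running time, and $\beta=b(X+D)-b(X)$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Choose $\gamma\in(0,\frac14]$ with
$$
\frac{12\gamma\alpha}{1-\alpha}\le\frac12,\qquad L(4\gamma)>2\lambda .
$$
For $r<\min(t,3)$ put
$$
q(t,r)=\chi\Big(\frac{t-r}{\gamma(3-r)}\Big)\,\nu(t-r),
$$
and put $q=0$ otherwise. The control is
$$
h(t)=-\chi(t)\Big(m(t)+\int_0^3q(t,r)D_r\,dr\Big). \tag{13}
$$
For $t<3$, $h(t)$ involves $D_r$ only for $r\le t-\gamma(3-t)$. So $D$ and $h$ are defined on $(0,3)$ by the method of steps. On $(0,2]$ the delay is at least $\gamma$. Applying Lemma 5(a) at most $\lceil2/\gamma\rceil$ times gives $|D|<C_1$ there, with $C_1$ independent of $X$ and $m$.

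We claim that $|D_t|<w_t:=C_1(3-t)^2$ on $(0,3)$. Otherwise there is a first time $t\in(2,3)$ with equality. There $\chi(t)=1$, so (4) and (13) give
$$
\beta_t=D_t\int_{-\infty}^tq(t,r)\,dr+\lim_{\delta\downarrow0}\int_{-\infty}^{t-\delta}(D_t-D_r)\big(\nu(t-r)-q(t,r)\big)\,dr .
$$
Put $s_0=4\gamma(3-t)\le3-t$. The kernel $\nu-q$ is nonnegative and vanishes for $t-r\ge s_0$. In particular $\int_{-\infty}^tq(t,r)\,dr\ge L(s_0)$. For $0<s<s_0$ and $e=D_t/|D_t|$,
$$
\langle e,D_t-D_{t-s}\rangle\ge w_t-w_{t-s}\ge-\frac{3s\,w_t}{3-t}.
$$
Since $\int_0^{s_0}s\,\nu(s)\,ds=\frac\alpha{1-\alpha}s_0L(s_0)$, inequality (3) yields
$$
\lambda w_t\ge\langle e,\beta_t\rangle\ge w_tL(s_0)\Big(1-\frac{12\gamma\alpha}{1-\alpha}\Big)>\lambda w_t .
$$
This contradiction proves the claim.

Formula (13) now defines $h$ on the whole window. The function $q$ vanishes unless $t-r\ge\gamma(3-r)$, and
$$
q\le C(t-r)^{-1-\alpha},\qquad|\partial_tq|\le C(t-r)^{-2-\alpha}.
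$$
By the claim, $(q+|\partial_tq|)|D_r|\le C(3-r)^{-\alpha}$, which is integrable on $(0,3)$. So $h$ is $C^1$, with $h$ and $h'$ bounded by a constant. For $t\ge4$, the same kernel bounds and $m\in\mathcal M_k$ give the decay required in (10).

Finally, $q(t,r)=\nu(t-r)$ for $t>3>r$. Lemma 4(a) with $a'=3$ therefore gives $D=K*_3\beta$ after time $3$. Since $b$ is locally Lipschitz, $D=0$ there. ∎

Given a bounded continuous $g$ on $(a_k,T]$, a regular $m$, and a coupling $(\xi_k,\xi_k')$ of two copies of $\xi_k$, define on $J_k$
$$
X=g+K*_{a_k}\big(b(X)+\xi_k\big),\qquad X'=g+K*_{a_k}\big(b(X')+\xi_k'+m\big),\qquad D=X'-X. \tag{14}
$$

**Lemma 10.** *There are constants $p\in(0,1)$, $\tau_0\ge3$ and $C$ with the following property. For every $g$ and $m\in\mathcal M_k$ there is a coupling such that:*

- *almost surely, $|D|\le C$ on $J_k$ and $|D|\le M$ after time $a_k+\tau_0$;*
- *with probability at least $p$, $D=0$ after time $a_k+\tau_0$.*

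*Proof.* Let $\Psi(\xi_k)=\xi_k+h$, with $h$ from Lemma 9. By (10), this is an adapted shift of $W^k$ whose energy is bounded by a constant $C_2$. By Girsanov's theorem, $\Psi(\xi_k)$ has the law $\mu$ of $\xi_k$ under $\mathcal E\cdot\mathbb P$. Here $\mathcal E=\exp(-I-\frac12\langle I\rangle)$ for an Itô integral $I$ with $\langle I\rangle\le C_2$. Put
$$
\mu_0=\tfrac12\,\mathbb E\big[\min(1,\mathcal E);\ \xi_k\in\cdot\,\big].
$$
Then $\mu_0\le\mu/2$ and $\Psi_\#\mu_0\le\mu/2$. By Chebyshev's inequality, $\mu_0$ has mass at least $p=\frac38\exp(-2\sqrt{C_2}-C_2/2)$. The measure
$$
(\mathrm{id},\Psi)_\#\mu_0+(\Psi,\mathrm{id})_\#\mu_0+(\mathrm{id},\mathrm{id})_\#(\mu-\mu_0-\Psi_\#\mu_0)
$$
is a coupling of $\mu$ with itself. On its first part, $D$ vanishes after $a_k+3$. On all three parts, $|\xi_k'-\xi_k|(a_k+s)\le S(1+s)^{-\alpha}$, so Lemma 5 gives the almost sure bounds. ∎

### 4.3 The recursion

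Let $P_k(g)$ be the law of $X|_{J_0}$, where $X=g+K*_{a_k}(b(X)+\xi)$ on $(a_k,T]$. For regular $m$ put
$$
\Delta_k(m)=\sup_g\big\|P_k(g+K*_{a_k}m)-P_k(g)\big\|,\qquad\varphi_k=\sup_{m\in\mathcal M_k}\Delta_k(m),\qquad\varphi_{-1}=1 .
$$
Because of the supremum over $g$, $\Delta_k$ is subadditive. In particular, $\Delta_k(m)\le(1+s)\varphi_k$ for $m\in s\mathcal M_k$ and $s\ge0$.

For $k\ge1$, take any coupling in (14) and condition on $(\xi_k,\xi_k')$. The later noises are independent of this pair. By Lemma 4(a), the two equations restarted at $a_{k-1}$ have inputs differing by $K*_{a_{k-1}}(m+m_D)$, where $m_D=\int_{J_k}\nu(\cdot-r)D_r\,dr$. Hence
$$
\big\|P_k(g+K*_{a_k}m)-P_k(g)\big\|\le\mathbb E\,\Delta_{k-1}(m+m_D). \tag{15}
$$
Taking $\xi_k'=\xi_k$ shows that $\Delta_k(m)\le\Delta_{k-1}(m)$ if $m=0$ on $J_k$.

**Lemma 11 (slow forcing).** *If $m$ is $C^1$ on $(a_k,T]$ and $|m|+\ell_k|m'|\le\delta$, then*
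$$
\Delta_k(m)\le C\delta\sum_{j=0}^k\ell_j^\theta\varphi_{j-1}.
$$

*Proof.* With $m_j=m\mathbf 1_{J_j}$, the preceding remarks give $\Delta_k(m)\le\sum_{j=0}^k\Delta_j(m_j)$. Fix $j$ with $m_j\ne0$. Put $z=\varepsilon^{-1}\|m_j\|_j$, so that $z\le C\delta\ell_j^\theta$ by (11).

The function $e=m_j/z$ is a unit Cameron–Martin vector, and $|e|\le1$ by (9). Write $\xi_j=\zeta e+\xi^\perp$, with $\zeta$ standard normal and independent of $\xi^\perp$. Let $\xi_j'=\zeta'e+\xi^\perp$, where $\zeta'$ is standard normal and the pair $(\zeta,\zeta'+z)$ is maximally coupled, independently of $\xi^\perp$.

If $\zeta\ne\zeta'+z$, then $\zeta<z/2<\zeta'+z$. So $U=\zeta'+z-\zeta$ satisfies
$$
U\ge0,\qquad\mathbb EU=z,\qquad\mathbb P(U\neq0)\le z .
$$
The two forcings in (14) differ by $Ue$. Thus $D=0$ if $U=0$, and $|D|\le(A+U)/\kappa$ always, by Lemma 5(a). For $j\ge1$, (15) gives
$$
\Delta_j(m_j)\le C\,\mathbb E\big[(1+U)\mathbf 1_{U\ne0}\big]\varphi_{j-1}\le Cz\,\varphi_{j-1}.
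$$
For $j=0$ we have $\Delta_0(m_0)\le\mathbb P(U\ne0)\le z$ directly. ∎

Assume $\tau\ge2\tau_0$. Let $k\ge1$ and $m\in\mathcal M_k$, and use the coupling of Lemma 10. On $(a_{k-1},T]$ write $m+m_D=m^{\rm old}+m^{\rm new}$, where
$$
m^{\rm old}=m+\int_{a_k}^{a_k+\tau_0}\nu(\cdot-r)D_r\,dr,\qquad m^{\rm new}=\int_{a_k+\tau_0}^{a_{k-1}}\nu(\cdot-r)D_r\,dr .
$$
Every lag occurring in $m^{\rm old}$ is at least $\ell_k/2$, so
$$
|m^{\rm old}|+\ell_{k-1}|(m^{\rm old})'|\le C\ell_k^{-\alpha}.
$$
The function $m^{\rm new}$ lies in $\mathcal M_{k-1}$ and vanishes with probability at least $p$. By (15) and Lemma 11,
$$
\varphi_k\le(1-p)\varphi_{k-1}+C_3\,\ell_k^{-\alpha}\sum_{j=0}^{k-1}\ell_j^\theta\varphi_{j-1}. \tag{16}
$$

Neither $p$ nor $C_3$ depends on $\rho$ or $\tau$. Choose $\rho\in(1,2]$ with $(1-p)\rho^\alpha<1$. Then choose $\tau\ge\max(2\tau_0,\ell)$ so large that (12) holds and
$$
(1-p)\rho^\alpha+\frac{C_3\,\rho^\alpha\,\tau^{\theta-\alpha}}{1-\rho^{\theta-\alpha}}\le1 .
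$$
Since $\varphi_{-1},\varphi_0\le1$, induction in (16) gives
$$
\varphi_k\le\rho^{-\alpha k},\qquad\text{and hence}\qquad\sum_{j=0}^n\ell_j^\theta\varphi_{j-1}\le C. \tag{17}
$$
From now on constants may depend on $\rho$ and $\tau$.

### 4.4 Conclusion

We may assume that $t$ is large. Let $n$ be maximal with $a_n\ge t/2$, so that $ct\le\ell_n\le t/2$. Split the noise by Lemmas 7 and 8, and condition on $(\eta,R)$. This determines $D=X^\eta-X^0$ on $(0,a_n]$.

Put $\bar m(s)=\int_{-\infty}^0\nu(s-r)|\eta_r|\,dr$. Then $\mathbb E\,\bar m(s)\le[\eta]L(s)$. The part of $m_\eta(s)$ coming from $r\in[-1,0]$ is bounded by $L(s)\sup_{[-1,0]}|\eta|$, and the rest is bounded by $C\bar m(1)$. By Lemma 5(a),
$$
\sup_{(0,a_n]}|D|\le N_\eta:=C\Big(1+\sup_{[-1,0]}|\eta|+\bar m(1)\Big).
$$

Restart both equations at $a_n$. Their forcings differ by $m_\eta+\int_0^{a_n}\nu(\cdot-r)D_r\,dr$. The second term lies in $N_\eta\mathcal M_n$. The first satisfies $|m_\eta|+\ell_n|m_\eta'|\le3\bar m(t/2)$ on $(a_n,T]$. By Lemma 11 and (17),
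$$
\big\|\mathrm{Law}(X^\eta|_{J_0})-\mathrm{Law}(X^0|_{J_0})\big\|\le C\,\mathbb E\,\bar m(t/2)+\mathbb E(1+N_\eta)\,\rho^{-\alpha n}\le C(1+[\eta])\,t^{-\alpha}.
$$
With the reduction in Section 2, this proves the upper bound in Theorem 2. ∎

## 5. Proof of Theorem 1

Let $\alpha=1$. The drift now has no memory, so we can use windows of constant length. For $H<1/2$ the spectral density of the noise vanishes at frequency zero, so we split off a noise with mean zero on each window.

### 5.1 The noise

Put
$$
r_0=1+\frac{A+1}\kappa,\qquad Z=r_0+2,\qquad Q=2(r_0+A+Z).
$$
Fix $\Lambda\ge Z+1$ with $Qe^{-\kappa(\Lambda-1)}\le1$. For $\delta\in(0,1]$, to be chosen in §5.3, let
$$
\psi=-\frac1{\Lambda-\delta}\mathbf 1_{(0,\Lambda-\delta]}+\frac1\delta\mathbf 1_{(\Lambda-\delta,\Lambda]},\qquad\xi=\sum_{k=0}^{2n-1}z_k\,\psi(\cdot-k\Lambda),
$$
where the $z_k$ are independent with law $\mathcal N(0,\varepsilon^2\mathrm{Id})$.

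Since $\int\psi=0$, we have $|\hat\psi(\omega)|^2|\omega|^{2H-1}\le C_\delta\min(1,|\omega|^{2H-3})$. The $2\pi/\Lambda$-periodization of this function is bounded, so Parseval's identity gives
$$
\Big\|\sum_kc_k\psi(\cdot-k\Lambda)\Big\|_*^2\le C_\delta\sum_k|c_k|^2 .
$$
Thus Lemma 7 applies for some $\varepsilon=\varepsilon(\delta)\in(0,1]$ independent of $n$.

### 5.2 Coupling in one block

Fix $R$ and a block $I_k=(k\Lambda,(k+1)\Lambda]$. The *solution with data $(y,z)$* starts from $y$ at time $k\Lambda$ and has $z_k=z$. Let $\Phi(y,z)$ be its value at the end of the block.

By (3), the difference $D$ of the solutions with data $(y,z)$ and $(y',z')$ satisfies, almost everywhere,
$$
|D|'\le\min\{\lambda|D|,\ A-\kappa|D|\}+|z-z'|\,|\psi(\cdot-k\Lambda)|. \tag{18}
$$
In particular, the solution is $2e^{\lambda\Lambda}$-Lipschitz in $z$, uniformly on the block.

Let $X^\circ$ be the solution with data $(y,0)$. Suppose that $|y'-y|\le Q$ and $|z|\le Z$. Before the last $\delta$ units of time, the force $z\psi$ has size at most $1$. By (18), the solution with data $(y',z)$ is therefore within $r_0$ of $X^\circ$ at time $(k+1)\Lambda-\delta$. It stays within $r_0+A+Z=Q/2$ of $X^\circ$ for the rest of the block.

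Call the block *good for $y$* if
$$
\delta\,|b(X^\circ_s+u)-b(X^\circ_s)|\le1\qquad\text{for all }s\in I_k,\ |u|\le Q .
$$
In that case, integrating over the last $\delta$ units of time gives
$$
|\Phi(y',z)-\Phi(y,0)-z|\le r_0+1=Z-1 .
$$
For $|v|\le1$, the continuous map $z\mapsto z+v+\Phi(y,0)-\Phi(y',z)$ thus sends the ball $\{|z|\le Z\}$ into itself. By Brouwer's theorem it has a fixed point. So the image of this ball under $\Phi(y',\cdot)$ contains the unit ball $\mathcal B$ centred at $\Phi(y,0)$.

By the Lipschitz bound, every Borel set $E\subset\mathcal B$ satisfies
$$
\mathrm{Leb}\{|z|\le Z:\Phi(y',z)\in E\}\ge(2e^{\lambda\Lambda})^{-d}\,\mathrm{Leb}(E).
$$
Hence $\mathbb P(|z_k|\le Z,\ \Phi(y',z_k)\in\cdot\,)$ dominates $p$ times the uniform law on $\mathcal B$. Here $p>0$ does not depend on $R,k,y,y'$. This applies in particular to $y'=y$.

Consequently, on a good block with $|y-y'|\le Q$, we can couple two copies $z_k,z_k'$ so that:

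- either $z_k=z_k'$, or both have norm at most $Z$;
- $\Phi(y,z_k)=\Phi(y',z_k')$ with probability at least $p$.

By disintegration, the coupling can be chosen measurably in $(R,y,y')$. In both cases of the first item, the endpoints are within distance $Q$ of each other.

Now run $X=X^0$ and $X'=X^\eta$ with the same $R$. For $k<n$ take $z_k'=z_k$. By (18) and Markov's inequality, $|X_{n\Lambda}-X'_{n\Lambda}|\le Q$ outside an event of probability at most $e^{-\kappa n\Lambda}\mathbb E|\eta_0|$.

For $n\le k<2n$, use the coupling above if $0<|X_{k\Lambda}-X'_{k\Lambda}|\le Q$ and the block is good for $X_{k\Lambda}$. Otherwise take $z_k'=z_k$. This choice is made before $z_k$ is drawn, so each of the sequences $(z_k)$ and $(z_k')$ is i.i.d. and independent of $(\eta,R)$. Once the solutions agree at the end of a block, they agree forever.

Let $N_{\rm bad}$ count the $k<2n$ for which $I_k$ is not good for $X_{k\Lambda}$. For $t\ge2n\Lambda$ we obtain
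$$
\big\|\mathrm{Law}(X^\eta_{t+\cdot})-\mathrm{Law}(X^0_{t+\cdot})\big\|\le e^{-\kappa n\Lambda}\mathbb E|\eta_0|+(1-p)^{n/2}+\mathbb P(N_{\rm bad}>n/2). \tag{19}
$$

### 5.3 Counting bad blocks

If $b$ is globally Lipschitz, choose $\delta$ so small that every block is good. Then (19) finishes the proof.

In general, take $Y$ from Lemma 6 and put $y_j=1+\sup_{I_j}|Y|+|z_j|/\varepsilon$. The constants below do not depend on $\delta$ or $\varepsilon$. By (7) and the Lipschitz bound in $z$, the solution $X^\circ$ with data $(X_{k\Lambda},0)$ satisfies
$$
\sup_{I_k}|X^\circ|\le C\sum_{j\le k}e^{-\kappa\Lambda(k-j)}y_j^N\le C_4\max_{j\le k}e^{-\kappa\Lambda(k-j)/2}y_j^N .
$$
So the number of $k<2n$ with $\sup_{I_k}|X^\circ|>M_1$ is at most
$$
\sum_{j<2n}\mathbf 1_{\{C_4y_j^N>M_1\}}\Big(1+\frac2{\kappa\Lambda}\log\frac{C_4y_j^N}{M_1}\Big)\le\varpi(M_1)\sum_{j<2n}y_j,
$$
where $\varpi$ is deterministic and $\varpi(M_1)\to0$ as $M_1\to\infty$.

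Write $Y_s=\bar Y_s-e^{-\kappa s}\bar Y_0$, where $\bar Y$ is the stationary fractional Ornstein–Uhlenbeck process. Then $\sum_{j<2n}\sup_{I_j}|Y|\le C\sum_{j<2n}\sup_{I_j}|\bar Y|$.

The last sum has mean $O(n)$. It is the supremum of the Gaussian variables $\sum_j\langle e_j,\bar Y_{s_j}\rangle$ over $s_j\in I_j$ and unit vectors $e_j$. The covariance of $\bar Y$ at lag $s$ is $O(|s|^{2H-2})$ [3, Theorem 2.3], and decays exponentially if $H=1/2$. So these variables have variance at most $Cn^{\max(1,2H)}$.

The Borell–TIS inequality, applied to this sum and to $\sum_j|z_j|/\varepsilon$, gives
$$
\mathbb P\Big(\sum_{j<2n}y_j>C_5n\Big)\le2\exp\big(-cn^{\min(1,2-2H)}\big).
$$
Choose $M_1$ with $C_5\varpi(M_1)\le1/2$. Then choose $\delta$ so small that every block with $\sup_{I_k}|X^\circ|\le M_1$ is good. The last display now bounds $\mathbb P(N_{\rm bad}>n/2)$. Taking $n=\lfloor t/(2\Lambda)\rfloor$ in (19) proves Theorem 1. ∎

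## 6. Optimality in Theorem 2

By Lemma 6 and convergence in total variation, $\pi$ has all moments. For $f$ of polynomial growth and every $s\in(0,1)$, Hölder's inequality gives
$$
|\mathbb Ef(X_t^x)-\pi(f)|\le C\,\|\mathrm{Law}(X^x_t)-\pi\|^{s}. \tag{20}
$$
Let $\bar x$ be the mean of $\pi$. Taking expectations in (8),
$$
\int_0^t\mathbb E\,b(X^x_r)\,dr=\big(\bar x-x+o(1)\big)\frac{t^{1-\alpha}}{\Gamma(2-\alpha)}. \tag{21}
$$
Dividing by $t$ shows that $\pi(b)=0$. If the total variation distance were $O(t^{-\alpha'})$ with $\alpha'>\alpha$, then (20) with $s\alpha'>\alpha$ would make the left side of (21) $o(t^{1-\alpha})$. This forces $x=\bar x$. ∎

## 7. Proof of Theorem 3

By (2), $V$ grows at least quadratically, so $\pi_V\propto e^{-V}$ is a probability measure with all moments. We show that if $X_0\sim\pi_V$ is independent of $B$, then $X_t\sim\pi_V$ for all $t$. Theorem 2, with the constant history $X_0$, then gives $\pi=\pi_V$. We use finite-dimensional Markovian approximations, in the spirit of the formal embedding in [13].

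The kernel $K$ is the Laplace transform of a positive measure on $(0,\infty)$. Truncate this measure, partition its support finely, and move the mass of each cell to its right endpoint. This gives finite sums
$$
K_n(t)=\sum_ic_ie^{-u_it}\le K(t),\qquad c_i,u_i>0,
$$
with $K_n\to K$ pointwise, and hence in $L^1_{\rm loc}$.

Take $X_0\sim\pi_V$, variables $U_0^i\sim\mathcal N(0,(c_i/u_i)\mathrm{Id})$, and Brownian motions $W^i$, all independent. Put $y=X_0-\sum_iU_0^i$ and
$$
E_y(U)=V\Big(y+\sum_iU^i\Big)+\sum_i\frac{u_i}{2c_i}|U^i|^2 .
$$
Given $y$, the law of $U_0$ is proportional to $e^{-E_y}$. This law is invariant for the gradient diffusion
$$
dU^i=-c_i\nabla_{U^i}E_y(U)\,dt+\sqrt{2c_i}\,dW^i,
$$
which does not explode, by (2). Therefore $X^n_t=y+\sum_iU^i_t$ has law $\pi_V$ for every $t$.

Variation of constants gives
$$
X^n=X_0+K_n*b(X^n)+G^n,\qquad G^n_t=\sum_i(O^i_t-O^i_0),
$$
where the $O^i$ are independent stationary Ornstein–Uhlenbeck processes, independent of $X_0$. The coordinates of $G^n$ are independent. Each has increments of variance
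$$
2\int_0^{|t-s|}K_n\le\frac{2|t-s|^\alpha}{\Gamma(1+\alpha)},
$$
with equality in the limit $n\to\infty$.

Under the fluctuation–dissipation relation, each coordinate of $G$ has covariance $(t^\alpha+s^\alpha-|t-s|^\alpha)/\Gamma(1+\alpha)$ [13, §3.2]. By Kolmogorov's tightness criterion, $G^n\to G$ in law. By Skorokhod's theorem we may assume that the convergence is almost sure and locally uniform, with $X_0$ independent of all these processes. Now
$$
X^n-X=(G^n-G)+(K_n-K)*b(X)+K_n*\big(b(X^n)-b(X)\big).
$$
The first two terms tend to zero locally uniformly. Use $K_n\le K$ and Gronwall's lemma up to the first time at which $|X^n-X|=1$. This shows that $X^n\to X$ locally uniformly. Hence $X_t\sim\pi_V$. ∎

## References

1. E. Abi Jaber, M. Larsson, S. Pulido, *Affine Volterra processes*, Ann. Appl. Probab. 29 (2019).
2. A. Bondi, S. Pulido, *Feller's test for explosions of stochastic Volterra equations*, arXiv preprint (2024).
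3. P. Cheridito, H. Kawaguchi, M. Maejima, *Fractional Ornstein–Uhlenbeck processes*, Electron. J. Probab. 8 (2003).
4. A. Deya, F. Panloup, S. Tindel, *Rate of convergence to equilibrium of fractional driven stochastic differential equations with rough multiplicative noise*, Ann. Probab. 47 (2019).
5. D. Fang, L. Li, *Numerical study of ergodicity for the overdamped generalized Langevin equation with fractional noise*, arXiv:1810.03810.
6. J. Fontbona, F. Panloup, *Rate of convergence to equilibrium of fractional driven stochastic differential equations with some multiplicative noise*, Ann. Inst. H. Poincaré Probab. Statist. 53 (2017).
7. C. Gallesco, D. Y. Takahashi, *Mixing rates for potentials of non-summable variations*, Ergodic Theory Dynam. Systems 42 (2022).
8. G. Gripenberg, S.-O. Londen, O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.
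9. M. Hairer, *Ergodicity of stochastic differential equations driven by fractional Brownian motion*, Ann. Probab. 33 (2005).
10. Y. Hamaguchi, *Exponential ergodicity and finite-dimensional approximation for Markovian lifts of stochastic Volterra equations*, arXiv:2603.03268.
11. D. P. Herzog, J. C. Mattingly, H. D. Nguyen, *Gibbsian dynamics and the generalized Langevin equation*, arXiv:2111.04187.
12. L. Li, J.-G. Liu, *A discretization of Caputo derivatives with application to time fractional SDEs and gradient flows*, SIAM J. Numer. Anal. 57 (2019).
13. L. Li, J.-G. Liu, J. Lu, *Fractional stochastic differential equations satisfying fluctuation-dissipation theorem*, J. Stat. Phys. 169 (2017); arXiv:1612.04274.
14. X.-M. Li, J. Sieber, *Slow-fast systems with fractional environment and dynamics*, Ann. Appl. Probab. 32 (2022); arXiv:2012.01910.
15. G. Pagès, F. Panloup, *Convergence rate of the occupation measure of classes of ergodic processes toward their invariant distribution in mean Wasserstein distance*, arXiv:2605.05986.
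16. F. Panloup, A. Richard, *Sub-exponential convergence to equilibrium for Gaussian driven stochastic differential equations with semi-contractive drift*, Electron. J. Probab. 25 (2020).
17. V. Pipiras, M. S. Taqqu, *Integration questions related to fractional Brownian motion*, Probab. Theory Related Fields 118 (2000).
18. S. G. Samko, A. A. Kilbas, O. I. Marichev, *Fractional Integrals and Derivatives*, Gordon and Breach, 1993.
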